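\documentclass{article}

\usepackage{amsmath, amssymb, amsthm, hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pc}{\mathcal{P}_c}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{hyp}[thm]{Hypothesis}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Sharp well-posedness in measures for kinetic swarming equations
  with Morse-type potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  We study the kinetic swarming equation with self-propulsion, friction
  and a pair potential whose Hessian may blow up like $|x|^{-a}$ at the
  origin, $0<a\le1$, in dimension $d\ge2$. The Morse potential, whose
  force is discontinuous, corresponds to $a=1$. We prove local
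  existence, uniqueness among all measure solutions, and stability in
  $W_1$ for every compactly supported initial measure which gives mass
  $O(r^s)$ to phase-space balls of radius $r$, with $s>a$. Uniqueness
  fails at $s=a$, and when $a=1$ it fails for the Morse potential
  itself. Above the threshold it can still be lost in finite time. For
  densities in $L^p$ with $p\ge 2d/(2d-a)$ the theory is global, and
  this exponent is optimal in our class of potentials. The mean-field
  limit follows, with no separation condition on the particles.
\end{abstract}

\section{Introduction}

Flocks and mills can be reproduced by particles which propel themselves,
repel each other at short range and attract each other at long range.
The standard model of this kind is due to D'Orsogna, Chuang, Bertozzi
and Chayes \cite{DCBC}, and its kinetic version, equation
\eqref{eq:swarming} below, was introduced in \cite{CDP}. Measures are
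the natural unknowns for this equation, since particle configurations
and single-velocity states are singular in phase space.

Ca\~nizo, Carrillo and Rosado \cite[Theorems 3.10 and 3.16]{CCR},
following Dobrushin \cite{Dob}, proved that the equation is well posed
for all compactly supported measures when the force is locally Lipschitz
and grows at most linearly. Unbounded supports and noise were treated in
\cite{BCC}. As noted in \cite{CCR}, the smoothness assumption excludes
the Morse potential, which is the one used in \cite{DCBC}. The absence
of a theory in measures for this potential is pointed out again in
\cite[Section 2.4]{CCH}.

For non-Lipschitz forces, the uniqueness results known to us ask for
regularity of the solution or of its spatial density $\rho$. If
$|D^2U|\le C|x|^{-a}$, the classical argument makes the field Lipschitz
at each time by assuming $\rho\in L^p$ with $p>d/(d-a)$. For the Coulomb
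force see \cite{Loe,Mio,CISS,Ngu}. In dimension one, Hauray \cite{Hau}
showed that solutions with bounded $\rho$ are stable among measure
solutions. Hauray and Jabin \cite{HJ07,HJ15} proved the mean-field limit
for forces more singular than ours, for bounded initial densities and
suitably separated particles. Jabin and Wang \cite{JW} treated bounded
forces around sufficiently smooth solutions.

In this paper we find how singular the initial measure may be. Let
$0<a\le 1$, which is the range where the force is locally bounded and so
acts on every compactly supported measure. We prove the following.
\begin{itemize}
\item If $f_0(B(z,r))\le Mr^s$ for all balls in phase space, with $s>a$,
  the problem is locally well posed, and the solution is unique and
  stable among \emph{all} measure solutions (Theorems
  \ref{thm:existence} and \ref{thm:stability}). Nothing is assumed on
  $\rho_0$, which may be a Dirac mass.
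\item At $s=a$ uniqueness can fail on arbitrarily short time intervals.
  This happens for the usual repulsive potentials, Morse included
  (Theorem \ref{thm:rings}). For $a<s\le d-1$ it can fail after a finite
  time, so the previous result cannot be made global.
\item If $f_0\in L^p$ with $p\ge p_a:=2d/(2d-a)$, the problem is
  globally well posed. For each $p<p_a$ there is an admissible potential
  for which it is not (Theorem \ref{thm:cascade}).
\end{itemize}
Thus, for the Morse potential with short-range repulsion, local
well-posedness holds for all $s$-dimensional data if and only if $s>1$.
The integrability needed for a global theory drops from $p>2$ to
$p\ge4/3$ in the plane, and from $p>3/2$ to $p\ge6/5$ in space. The
theory of \cite{CCR} is formally the endpoint $a=0$.

The proof rests on the fact that two individuals with different
velocities stay close only briefly. Integrating the singularity in time
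along trajectories is an idea from \cite{Pfa,Sch} and \cite{HJ07,HJ15}.
We also use the coupling of trajectories of \cite{Hau}, and we weight
positions and velocities differently, as in \cite{LP,Iac22}. What we add
is an induction on length scales. It shows that relative motions are
almost rectilinear in any measure solution, with no regularity assumed
at positive times. Loss of uniqueness after a collapse to a point goes
back to Majda, Majda and Zheng \cite{MMZ}, for electron sheets on the
line. Our $L^p$ example is a cascade from small to large scales, and is
similar in spirit to the much harder construction of \cite{HQSZ} for the
Euler equations. Recent non-uniqueness results for the Vlasov--Poisson
system are in \cite{Iac26,VP}.

The results have some limitations. We keep the assumption of compact
support. The potential in our $L^p$ example is built for the purpose,
and we do not prove that $p_1$ is optimal for the Morse potential. We
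also leave open whether the solution is global for $d-1<s<2d$.

Section \ref{sec:prelim} describes the model. Section \ref{sec:wp}
contains the well-posedness theory, Section \ref{sec:sharp} the
counterexamples, and Section \ref{sec:conseq} the applications to
particle systems and single-velocity data.

\section{Preliminaries}
\label{sec:prelim}

\subsection{The model and the potentials}

Let $d\ge2$, $\alpha,\beta\ge0$ and $F(v):=(\alpha-\beta|v|^2)v$. Given
a potential $U$, put $K:=-\nabla U$ away from the origin and $K(0):=0$.
The second convention says that an individual does not act on itself.
The particle system is
\begin{equation}
  \label{eq:particles}
  \dot x_i=v_i,\qquad
  \dot v_i=F(v_i)+\frac1N\sum_{j\ne i}K(x_i-x_j),\qquad i=1,\dots,N,
\end{equation}
and the kinetic equation is
\begin{equation}
  \label{eq:swarming}
  \partial_tf+v\cdot\nabla_xf+\dv_v\big((K*\rho+F(v))f\big)=0,
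\end{equation}
where $\rho$ is the $x$-marginal of $f$. We fix $a\in(0,1]$.

\begin{hyp}[Conditions on $U$]
  \label{hyp:U}
  $U$ is continuous on $\R^d$ and $C^1$ on $\R^d\setminus\{0\}$. The
  force $K$ is locally Lipschitz on $\R^d\setminus\{0\}$, satisfies
  $|K(x)|\le C(1+|x|)$, and
  \[
  |K(x)|\le C|x|^{1-a},\qquad |DK(x)|\le C|x|^{-a}
  \qquad\text{for a.e. } |x|\le1 .
  \]
\end{hyp}

The Morse potential $U(x)=C_Re^{-|x|/\ell_R}-C_Ae^{-|x|/\ell_A}$
satisfies this with $a=1$, for all positive values of the parameters.
The power law $U(x)=|x|^2/2-|x|^{2-a}/(2-a)$ satisfies it with exponent
$a$.

We use the hypothesis through one inequality: for $x,y$ in a bounded set
and every $\eps>0$,
\begin{equation}
  \label{eq:K}
  |K(x)-K(y)|\le C\,\frac{|x-y|+\eps}{(|x|+\eps)^a}.
\end{equation}
Indeed, put $u=|x-y|$. The left side is at most $Cu|x|^{-a}$ if
$0<u\le|x|/2$, and at most $Cu^{1-a}$ if $u>|x|/2$. It is therefore
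bounded by $Cu(|x|+u)^{-a}$. This is nondecreasing in $u$, so we may
replace $u$ by $u+\eps$.

\subsection{Mass transportation and notation}

We write $z=(x,v)$, $B(z,r)$ for a closed ball, and $B_R=B(0,R)$. The
set of compactly supported probability measures on $\R^{2d}$ is $\Pc$,
and $W_1(f,g)$ is the minimum of $\E|Z-\tilde Z|$ over random variables
$Z,\tilde Z$ with laws $f,g$. For $s>0$ we define the Frostman class
\[
\F_s:=\{f\in\Pc:\ \text{for some } M\ge1,\ f(B(z,r))\le Mr^s
\text{ for all } z,r\}.
\]
For $h,\eps\in(0,1]$ we put
\[
|z|_h:=|x|+h|v|,\qquad \lambda(\eps):=\log(e/\eps),\qquad
L(\eps):=\begin{cases}1&\text{if } a<1,\\ \lambda(\eps)&\text{if } a=1.\end{cases}
\]
Note that $h|z|\le|z|_h\le2|z|$.

We rely on two known results. The first is the superposition principle
\cite[Theorem 8.2.1]{AGS}: a weakly continuous curve of probability
measures which solves a continuity equation with a bounded Borel field
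is the curve of time marginals of a probability measure on the integral
curves of that field. The second is \cite[Theorem 3.10]{CCR}: if
$U\in C^1(\R^d)$ and $\nabla U$ is locally Lipschitz with at most linear
growth, then each $f_0\in\Pc$ gives rise to a global compactly supported
solution of \eqref{eq:swarming}, obtained by pushing $f_0$ forward along
the characteristic flow.

\section{Well-posedness for Morse-type potentials}
\label{sec:wp}

In this section $U$ satisfies Hypothesis \ref{hyp:U}.

\subsection{Notion of solution}

\begin{dfn}[Measure solution]
  A solution on $[0,T]$ is a $W_1$-continuous curve $f:[0,T]\to\Pc$,
  with supports in a common ball, which satisfies \eqref{eq:swarming} in
  the sense of distributions. Here $K*\rho_t(x)=\int K(x-y)\,d\rho_t(y)$
  at every point $x$.
\end{dfn}

By the superposition principle, $f_t$ is the law of $Z_t$ for a random
absolutely continuous curve $Z=(X,V)$ which solves
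\begin{equation}
  \label{eq:char}
  \dot X=V,\qquad \dot V=K*\rho_t(X)+F(V)\qquad\text{for a.e. } t.
\end{equation}
We call $Z$ a \emph{representation} of $f$. We do not assume that $Z$ is
determined by $Z_0$.

Suppose that $f_0$ is supported in $B_{R_0}$. Since
$v\cdot F(v)\le\alpha|v|^2$ and $K$ grows at most linearly, Gronwall's
lemma shows that $Z$ stays in a ball $B_R$, where $R$ depends only on
$R_0$, $T$, $\alpha$, $\beta$ and the growth constant of $K$. From now
on all solutions are supported in $B_R$, and a \emph{characteristic} is
any solution of \eqref{eq:char} with values in $B_R$. Unless otherwise
stated, constants depend only on $d$, $a$, $\alpha$, $\beta$, $R$ and
the constant in \eqref{eq:K} on $B_{2R}$.

\subsection{Estimates on the characteristics}

Let $f$ be a solution. For a time interval $I$ and $\eps\in(0,1]$ define
\[
\Lambda(I,\eps):=\sup_{Z}\int_I\int\frac{d\rho_t(y)}{(|X_t-y|+\eps)^a}\,dt,
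\]
where the supremum runs over all characteristics. This quantity replaces
the time integral of the Lipschitz constant of the field. We will bound
it using only the state at the beginning of $I$, through
\[
\Theta(\mu,h,\eps):=h^2L(\eps)\sup_{z\in B_R}
\int\frac{d\mu(z')}{(|z-z'|_h+\eps)^a}.
\]

\begin{lem}[One time step]
  \label{lem:step}
  There is $c_1\in(0,1)$ with the following property. Let $h\le c_1$,
  let $I=[t_0,t_1]$ have length at most $h$, and assume
  $h\Lambda(I,\eps)\le c_1$.
  \begin{enumerate}
  \item If $\zeta=(\xi,\eta)$ is the difference of two characteristics,
    then $|\zeta_t|_h+\eps\le3(|\zeta_{t'}|_h+\eps)$ for all
    $t,t'\in I$.
  \item For the same $\zeta$,
    \[
    \int_I\frac{dt}{(|\xi_t|+\eps)^a}\le
    \frac{C\,h\,L(\eps)}{(|\zeta_{t_0}|_h+\eps)^a}.
    \]
  \item If $g$ is another solution and $(Z,\tilde Z)$ is any coupling of
    representations of $f$ and $g$, then
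    \[
    \E\sup_{t\in I}|Z_t-\tilde Z_t|_h+\eps\le
    3\big(\E|Z_{t_0}-\tilde Z_{t_0}|_h+\eps\big).
    \]
  \end{enumerate}
\end{lem}

\begin{proof}
  Put $S=\sup_I|\zeta|_h$ and $J=h\int_I|\dot\eta|\,dt$. As
  $\dot\xi=\eta$, for every $t'\in I$ we have
  \begin{equation}
    \label{eq:SJ}
    S\le|\xi_{t'}|+2h\sup_I|\eta|\le2|\zeta_{t'}|_h+2J.
  \end{equation}
  By \eqref{eq:K} and the Lipschitz bound for $F$ on $B_R$,
  \[
  J\le ChS+Ch\Lambda(I,\eps)(S+\eps)\le Cc_1(S+\eps).
  \]
  For small $c_1$ these two inequalities give
  $J\le\frac1{20}(|\zeta_{t'}|_h+\eps)$, and point 1 follows from
  \eqref{eq:SJ}.

  For point 2 put $D=|\zeta_{t_0}|_h$. The bound is trivial if
  $D\le\eps$, so assume $D>\eps$. Then $J\le D/10$. If
  $h|\eta_{t_0}|\le D/4$, we have
  $|\xi_t|\ge\frac34D-\frac14D-\frac1{10}D$ on $I$, which is enough.
  Otherwise, the component of $\xi_t$ in the direction of $\eta_{t_0}$
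  increases with speed at least $D/(8h)$. Hence
  $|\xi_t|\ge D|t-t_*|/(8h)$ for some $t_*\in I$, and the integral is at
  most
  \[
  2\int_0^h\Big(\frac{Du}{8h}+\eps\Big)^{-a}du\le ChD^{-a}L(\eps).
  \]

  For point 3 define $S$ and $J$ from $\zeta=Z-\tilde Z$, so that
  \eqref{eq:SJ} still holds. Let primes denote an independent copy of
  $(Z,\tilde Z)$. The difference of the interaction forces is
  $\E'[K(X-X')-K(\tilde X-\tilde X')]$, so \eqref{eq:K} gives
  \[
  J\le ChS+Ch\int_I\E'\,\frac{S+S'+\eps}{(|X_t-X'_t|+\eps)^a}\,dt.
  \]
  The denominator is symmetric in the two copies and involves only $f$.
  After taking expectations, the terms with $S$ and $S'$ are therefore
  equal, and $\E J\le Cc_1(\E S+\eps)$. We conclude as in point 1.
\end{proof}

Point 2 bounds $\Lambda$ under the assumption that $\Lambda$ is already
small. The next lemma removes this circularity by an induction on
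$\eps$.

\begin{lem}[Control of $\Lambda$]
  \label{lem:Lambda}
  There is $c_0>0$ such that, for $h$ and $I$ as above,
  $\Theta(f_{t_0},h,\eps)\le c_0$ implies $h\Lambda(I,\eps)\le c_1$.
\end{lem}

\begin{proof}
  Let $\eps'\in[\eps,1]$ and suppose $h\Lambda(I,\eps')\le c_1$. Average
  point 2 of Lemma \ref{lem:step} over the second characteristic, taken
  to be a representation of $f$. This gives
  \[
  h\Lambda(I,\eps')\le C_1\Theta(f_{t_0},h,\eps')
  \le C_1\Theta(f_{t_0},h,\eps)\le c_1/2,
  \]
  if we choose $c_0=c_1/(2C_1)$. Since $a\le1$, we have
  $\Lambda(I,\eps'')\le2\Lambda(I,\eps')$ for $\eps''\ge\eps'/2$, so
  $h\Lambda(I,\eps'')\le c_1$ for these values. Starting from
  $h\Lambda(I,1)\le h^2\le c_1$, we reach $\eps$ in finitely many steps.
\end{proof}

\begin{lem}[Many time steps]
  \label{lem:iterate}
  Let $h\le c_1$, and assume $\Theta(f_{kh},h,\eps)\le c_0$ for all
  integers $k\ge0$ with $kh<T$. Then, for $t\in[0,T]$, any two
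  characteristics $Z,Z'$ of $f$ and any solution $g$,
  \begin{align}
    \label{eq:back}
    |Z_0-Z_0'|_h&\le3^{1+t/h}\big(|Z_t-Z'_t|_h+\eps\big),\\
    \label{eq:W}
    W_1(f_t,g_t)&\le6h^{-1}\,3^{t/h}\big(W_1(f_0,g_0)+\eps\big).
  \end{align}
\end{lem}

\begin{proof}
  By Lemma \ref{lem:Lambda}, Lemma \ref{lem:step} applies on each
  interval $[kh,(k+1)h]\cap[0,T]$. Iterating point 1 gives
  \eqref{eq:back}. For \eqref{eq:W}, glue representations of $f$ and $g$
  along an optimal coupling of $f_0$ and $g_0$, and iterate point 3.
\end{proof}

\subsection{Existence and uniqueness}

\begin{thm}[Existence and uniqueness]
  \label{thm:existence}
  Assume Hypothesis \ref{hyp:U}, and let $f_0\in\Pc$ be supported in
  $B_{R_0}$.
  \begin{enumerate}
  \item[(i)] Let $f_0\in\F_s$ with $s>a$ and constant $M$. There is
    $T_0>0$, depending only on $s$, $M$, $R_0$ and the equation, such
    that for each $T\le T_0$ there is exactly one solution on $[0,T]$
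    with initial condition $f_0$.
  \item[(ii)] If $a<1$, the same holds under the weaker assumption
    \begin{equation}
      \label{eq:riesz}
      P:=\sup_z\int|z-z'|^{-a}\,df_0(z')<\infty,
    \end{equation}
    with $T_0$ depending on $P$ instead of $s$ and $M$.
  \item[(iii)] Let $f_0\in L^p(\R^{2d})$ with $p\ge p_a=2d/(2d-a)$. For
    every $T>0$ there is exactly one solution on $[0,T]$ with initial
    condition $f_0$. It satisfies
    $\|f_t\|_{L^p}\le e^{Ct}\|f_0\|_{L^p}$.
  \end{enumerate}
\end{thm}

We prepare the proof with three lemmas. Given $A\ge1/c_1$, put
\[
h_\eps:=\frac1{A\lambda(\eps)},\qquad\text{so that}\qquad
3^{t/h_\eps}\le(e/\eps)^{2At}.
\]
We say that a solution is \emph{$A$-regular} if
$\Theta(f_t,h_\eps,\eps)\le c_0$ for all $t\in[0,T]$ and $\eps\in(0,1]$.

\begin{lem}
  \label{lem:regular}
  Let $f$ be $A$-regular. There are $C,\vartheta>0$, depending also on
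  $A$ and $T$, such that every solution $g$ satisfies
  \begin{equation}
    \label{eq:holder}
    W_1(f_t,g_t)\le C\,W_1(f_0,g_0)^\vartheta,\qquad t\in[0,T].
  \end{equation}
  Moreover, for all $\eps\in(0,1]$,
  \begin{equation}
    \label{eq:diag}
    \int_0^T\!\!\iint\frac{d\rho_t(x)\,d\rho_t(y)}{(|x-y|+\eps)^a}\,dt
    \le C\lambda(\eps)^2.
  \end{equation}
\end{lem}

\begin{proof}
  Put $W=W_1(f_0,g_0)\le2R$. For $t\le1/(8A)$, inequality \eqref{eq:W}
  gives $W_1(f_t,g_t)\le C\lambda(\eps)\eps^{-1/4}(W+\eps)$. Choose
  $\eps=\min\{W,1\}$, or let $\eps\to0$ if $W=0$. We get
  $W_1(f_t,g_t)\le CW^{1/2}$. Repeating this on consecutive intervals
  proves \eqref{eq:holder} with $\vartheta=2^{-\lceil8AT\rceil}$. For
  \eqref{eq:diag}, add the bounds $\Lambda\le c_1/h_\eps$ over
  $\lceil T/h_\eps\rceil$ intervals.
\end{proof}

\begin{lem}
  \label{lem:frostman}
  Let $f_0$ be as in Theorem \ref{thm:existence}(i). There are $A$ and
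  $T_0\in(0,1]$ such that every solution on $[0,T]$, $T\le T_0$, with
  initial condition $f_0$ is $A$-regular.
\end{lem}

\begin{proof}
  Take the radius $R$ which corresponds to $T=1$. Fix $\gamma\in(0,1)$
  with $\sigma:=s(1-\gamma)>a$, and put $T_0=\gamma/(4A^2)$, with $A$ to
  be chosen. Write $\Theta_\eps=\sup_t\Theta(f_t,h_\eps,\eps)$. We claim
  that, with $C_2$ independent of $A$ and $\eps$,
  \begin{equation}
    \label{eq:claim}
    \Theta_{\eps'}\le c_0\ \text{ for all }\eps'\in[\eps,1]
    \quad\Longrightarrow\quad\Theta_\eps\le C_2M/A.
  \end{equation}

  Put $h=h_\eps$ and let $\eps/h\le u\le1$. Take two characteristics
  with $|Z_t-Z'_t|_h\le hu$. We follow them backwards at a scale adapted
  to $u$. Set $\eps'=\max\{\eps,u^2/A^2\}$ and $h'=h_{\eps'}\ge h$. Then
  \[
  |Z_t-Z'_t|_{h'}\le h'u,\qquad \eps'\le2h'u,\qquad
  3^{t/h'}\le(eA^2/u^2)^{\gamma/(2A)}\le2u^{-\gamma}.
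  \]
  The middle inequality is clear if $\eps'=\eps$. Otherwise it reads
  $y\log(e/y^2)\le2$ with $y=u/A\le1$. Applying \eqref{eq:back} with
  $(h',\eps')$ we obtain
  \[
  |Z_0-Z'_0|\le18\,u^{1-\gamma}.
  \]
  So the characteristics which lie in $\{z':|z-z'|_h\le hu/2\}$ at time
  $t$ all start in one ball of radius $18u^{1-\gamma}$. Hence
  \[
  f_t\{z':|z-z'|_h\le hu/2\}\le CM\min\{u,1\}^\sigma
  \qquad\text{for all } z \text{ and all } u\ge\eps/h,
  \]
  the case $u>1$ being trivial. Summing over $u=2^j\eps/h$, $j\ge0$, and
  using $\sigma>a$, we find
  $\int(|z-z'|_h+\eps)^{-a}df_t(z')\le CMh^{-a}$. Therefore
  $\Theta_\eps\le CMh^{2-a}L(\eps)\le CM/A$, which is \eqref{eq:claim}.

  If $\eps''\in[\eps/2,\eps]$, then $h_\eps/2\le h_{\eps''}\le h_\eps$
  and $L(\eps'')\le2L(\eps)$, so $\Theta_{\eps''}\le4\Theta_\eps$. Also
  $\Theta_1\le A^{-2}$. Choose $A\ge1/c_1$ with $A^{-2}\le c_0$ and
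  $4C_2M/A\le c_0$. Then \eqref{eq:claim} extends the bound
  $\Theta_{\eps'}\le c_0$ from $[\eps,1]$ to $[\eps/2,1]$, and the lemma
  follows by induction.
\end{proof}

\begin{lem}
  \label{lem:Lp}
  A solution with $\|f_t\|_{L^{p_a}}\le M$ on $[0,T]$ is $A$-regular for
  some $A$ which depends on $M$.
\end{lem}

\begin{proof}
  The exponent conjugate to $p_a$ is $2d/a$, and
  \[
  \int_{B_{2R}}(|z|_h+\eps)^{-2d}\,dz\le Ch^{-d}\lambda(\eps).
  \]
  Since $2-\frac a2\ge\frac32\ge1+\frac a{2d}$, H\"older's inequality
  gives
  \[
  \Theta(f_t,h_\eps,\eps)\le CMh_\eps^{2-a/2}\lambda(\eps)^{1+a/(2d)}
  \le CMA^{-3/2}.\qedhere
  \]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:existence}]
  Let $\chi$ be smooth, equal to $0$ on $B_{1/2}$ and to $1$ outside
  $B_1$. For $\delta\le1$ put $U^\delta(x)=\chi(x/\delta)(U(x)-U(0))$.
  As $|U(x)-U(0)|\le C|x|^{2-a}$ on $B_1$, these potentials satisfy
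  Hypothesis \ref{hyp:U} uniformly in $\delta$. Their forces $K^\delta$
  are locally Lipschitz and agree with $K$ for $|x|>\delta$. Let
  $f^\delta$ be the solutions given by \cite{CCR}. They are supported in
  a common ball and are uniformly Lipschitz in time for $W_1$. So a
  subsequence converges, uniformly in $t$, to a curve $f$.

  In case (iii), the divergence of the characteristic field is
  $\dv_vF$, which is bounded on $B_R$. Liouville's formula gives
  $\|f^\delta_t\|_{L^p}\le e^{Ct}\|f_0\|_{L^p}$, and $f$ inherits this
  bound. By Lemmas \ref{lem:frostman} and \ref{lem:Lp}, in cases (i) and
  (iii) the $f^\delta$ are $A$-regular with $A$ independent of $\delta$.
  Hence \eqref{eq:diag} holds for $f^\delta$ and passes to $f$. Multiply
  it by $\eps^a$ and let $\eps\to0$. We find that $\rho_t\otimes\rho_t$
  gives no mass to the diagonal for a.e.\ $t$. For such $t$ and
  continuous $\psi$,
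  \[
  \iint\psi(z)K^\delta(x-x')\,df^\delta_t(z)\,df^\delta_t(z')
  \longrightarrow\iint\psi(z)K(x-x')\,df_t(z)\,df_t(z'),
  \]
  because the kernels are uniformly bounded on $B_{2R}$ and converge
  locally uniformly off the diagonal. By dominated convergence in $t$,
  the curve $f$ is a solution. The same two lemmas show that $f$ is
  $A$-regular, and uniqueness follows from \eqref{eq:holder}.

  In case (ii), $K$ is continuous and $K^\delta\to K$ uniformly, so $f$
  is a solution. We have $\Theta(f_0,h,\eps)\le h^{2-a}P$ for all
  $\eps$. Choose $T_0=h\le c_1$ with $h^{2-a}P\le c_0$. Letting
  $\eps\to0$ in \eqref{eq:W} gives
  \begin{equation}
    \label{eq:lip}
    W_1(f_t,g_t)\le18\,T_0^{-1}\,W_1(f_0,g_0),\qquad t\le T_0,
  \end{equation}
  for every solution $g$. This proves uniqueness.
\end{proof}

\subsection{Stability}

\begin{thm}[Stability in $W_1$]
  \label{thm:stability}
  Let $f$ be a solution on $[0,T]$ given by Theorem \ref{thm:existence}.
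  There are $C>0$ and $\vartheta\in(0,1]$ such that every solution $g$
  on $[0,T]$, with $g_0$ an arbitrary probability measure on $B_{R_0}$,
  satisfies
  \[
  W_1(f_t,g_t)\le C\,W_1(f_0,g_0)^\vartheta,\qquad t\in[0,T].
  \]
  In case (ii) one can take $\vartheta=1$.
\end{thm}

\begin{proof}
  In cases (i) and (iii), $f$ is $A$-regular and \eqref{eq:holder}
  applies. Case (ii) is \eqref{eq:lip}.
\end{proof}

\begin{rem}[Continuation]
  For every $a\le1$ we have
  \[
  \Theta(\mu,h_\eps,\eps)\le A^{-1}\sup_z\int|z-z'|^{-a}d\mu(z').
  \]
  So a solution remains unique and stable for as long as the potential
  \eqref{eq:riesz} of $f_t$ stays bounded.
\end{rem}

\section{Optimality of the exponents}
\label{sec:sharp}

\subsection{The critical dimension}

\begin{hyp}[Repulsion at short range]
  \label{hyp:rep}
  Hypothesis \ref{hyp:U} holds and $K(x)=k(|x|)x/|x|$. For some $c>0$
  and $r_0\in(0,1]$, the function $k$ is $C^1$ on $(0,r_0]$ and
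  satisfies $k'(r)+k(r)/r\ge cr^{-a}$ there.
\end{hyp}

This holds for the Morse potential when $C_R/\ell_R>C_A/\ell_A$, that
is, when it is repulsive at the origin. It also holds for the power laws
of Section \ref{sec:prelim}.

\begin{thm}[Loss of uniqueness]
  \label{thm:rings}
  Assume Hypothesis \ref{hyp:rep}, and let $\alpha,\beta\ge0$.
  \begin{enumerate}
  \item[(i)] There is $f_0\in\F_a$ such that, for arbitrarily small
    $T>0$, two different solutions on $[0,T]$ start from $f_0$.
  \item[(ii)] There are $f_0\in\F_{d-1}$ and $T>0$ such that two
    different solutions on $[0,T]$ start from $f_0$.
  \end{enumerate}
\end{thm}

We use concentric rings. Fix a plane through the origin, and let
$\omega$ be uniformly distributed on its unit circle. A ring of unit
mass and radius $r'$ exerts the force $G(r,r')\omega$ at the point
$r\omega$, where $G(0,r')=0$. For $r>0$, rotation invariance and the
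divergence theorem in the plane give
\[
G(r,r')=\frac1{2\pi r}\int_{|x|<r}
\Big(k'+\frac{k}{|\cdot|}\Big)(|x-r'e|)\,dx,
\]
with $e$ a unit vector of the plane. Consequently
\begin{equation}
  \label{eq:G}
  c\,\frac{r}{(r+r')^a}\le G(r,r')\le C\,\frac{r}{(r+r')^a}
  \qquad\text{for } r>0,\ r+r'\le r_0.
\end{equation}
The function $G$ is continuous except possibly at $(0,0)$. Let $m_i>0$
be countably many masses with sum $1$. If the radii $r_i(t)\ge0$ solve
\begin{equation}
  \label{eq:rings}
  \ddot r_i=\sum_jm_jG(r_i,r_j)+(\alpha-\beta\dot r_i^2)\dot r_i,
\end{equation}
then $f_t=\sum_im_i\,\mathrm{law}(r_i\omega,\dot r_i\omega)$ solves
\eqref{eq:swarming}.

\begin{lem}
  \label{lem:rings}
  There are $T_1\in(0,1]$ and $c_2>0$, independent of the masses, with
  the following property. For any $\tau_i\in[0,T_1]$ and
  $\bar r_i\in[0,r_0/4]$, system \eqref{eq:rings} has a solution on
  $[0,T_1]$ with $r_i(\tau_i)=\bar r_i$, $\dot r_i(\tau_i)=0$ and
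  \begin{equation}
    \label{eq:ringbounds}
    (t-\tau_i)\dot r_i\ge0,\qquad|\dot r_i|\le r_0/8,\qquad
    r_i(t)\ge\big(c_2m_i|t-\tau_i|^2\big)^{1/a}.
  \end{equation}
  Suppose also that $\tau_n<T_1$, that $r_n$ is the only radius which
  vanishes at $\tau_n$, and that only finitely many $\tau_i$ exceed
  $\tau_n$. Then the solution on $[0,\tau_n]$ can also be continued for
  a short time with $r_n\equiv0$.
\end{lem}

\begin{proof}
  Let $\mathcal C$ be the set of families $(r_i)$ which satisfy the
  conditions at $\tau_i$ and \eqref{eq:ringbounds}, and whose
  derivatives are $C_3$-Lipschitz. It is convex and compact in
  $\prod_iC^1[0,T_1]$. For small $c_2$ it contains the family
  $\bar r_i+(c_2m_i|t-\tau_i|^2)^{1/a}$. Given $(r_i)\in\mathcal C$, put
  $G_i=\sum_jm_jG(r_i,r_j)$ and $b_i=\alpha-\beta\dot r_i^2$, and define
  $\tilde r_i$ by
  \begin{equation}
    \label{eq:duhamel}
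    \tilde r_i(\tau_i)=\bar r_i,\qquad
    \dot{\tilde r}_i(t)=\int_{\tau_i}^te^{\int_{t'}^tb_i}\,G_i(t')\,dt'.
  \end{equation}
  For small $T_1$ the exponential lies in $[1/2,2]$. By \eqref{eq:G},
  $cm_ir_i^{1-a}\le G_i\le C$ for $t\ne\tau_i$. The upper bound gives
  the required bounds on $\dot{\tilde r}_i$ and $\ddot{\tilde r}_i$, if
  $C_3$ is large and $T_1$ is small. The lower bound gives the sign of
  $\dot{\tilde r}_i$, and
  \[
  \tilde r_i(t)\ge c'c_2^{(1-a)/a}\big(m_i|t-\tau_i|^2\big)^{1/a}
  \]
  with $c'$ independent of $c_2$. So $(\tilde r_i)\in\mathcal C$ when
  $c_2\le c'$. The map is continuous by dominated convergence, since
  $r_i(t)>0$ for $t\ne\tau_i$. The Schauder--Tychonoff theorem provides
  a fixed point.

  For the second statement, set $r_n\equiv0$ on $[\tau_n,\tau_n+\tau]$.
  Repeat the argument for the other radii, with their Cauchy data at
  $\tau_n$, replacing \eqref{eq:ringbounds} by $|\dot r_i|\le r_0/4$ and
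  $r_i\ge r_i(\tau_n)/2$. The first bound is preserved for small $\tau$.
  The second is preserved whenever $\dot r_i(\tau_n)\ge0$, because
  $G_i\ge0$. For the finitely many other indices it is preserved if
  $\tau$ is small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rings}]
  (i) We apply Lemma \ref{lem:rings} to two families of rings.
  \begin{itemize}
  \item \emph{Collapsing rings}, $n\ge1$. The $n$-th has mass
    $\mu_n\le2^{-n-1}$, to be chosen, and its radius $s_n$ satisfies
    $s_n=\dot s_n=0$ at time $t_n=2^{-n}T_1$.
  \item \emph{Background rings}, $j\ge1$. The $j$-th starts at rest at
    time $0$ with radius $\bar r_j=2^{-j}r_0/4$. Its mass is
    $m_j=(1-\sum_n\mu_n)(2^a-1)2^{-aj}$, which is comparable to
    $\bar r_j^{\,a}$.
  \end{itemize}
  Just after $t_n$ this solution has no atom. The second continuation in
  Lemma \ref{lem:rings} has an atom of mass $\mu_n$. As $t_n\to0$, it
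  only remains to choose the $\mu_n$ so that $f_0\in\F_a$.

  At time $0$, a ball of radius $r$ meets at most one background ring
  with $\bar r_j>4r$, and contains a mass at most
  $Cm_jr/\bar r_j\le Cr^a$ of it. The background rings with
  $\bar r_j\le4r$ have total mass at most $Cr^a$.

  To treat the collapsing rings, we show that the repulsion of the
  background forces them to start with a large speed. Put
  $\eps_n=(c_2\mu_nt_n^2/4)^{1/a}$, so that $s_n\ge\eps_n$ on
  $[0,t_n/2]$, and let
  \[
  \Sigma_n:=\int_0^{t_n/2}\sum_i\frac{m_i}{(\eps_n+r_i(t))^a}\,dt,
  \]
  where the sum runs over the rings of both families. The function
  $r\mapsto r(r+r')^{-a}$ is nondecreasing, so \eqref{eq:G} and
  \eqref{eq:duhamel} give
  \begin{equation}
    \label{eq:speed}
    u_n:=|\dot s_n(0)|\ge c\,\eps_n\Sigma_n.
  \end{equation}
  Now take a background ring with $\bar r_j\ge\eps_n$. Its radius is
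  nondecreasing, so the same formulas give $\dot r_j\le C\Sigma_nr_j$ on
  $[0,t_n/2]$. Hence $r_j\le\bar r_je^{C\Sigma_n}$ on that interval.
  Inserting this in the definition of $\Sigma_n$, we get
  \[
  \Sigma_n\ge c\,t_n\,e^{-C\Sigma_n}\,\#\{j:\bar r_j\ge\eps_n\}.
  \]
  Thus $\Sigma_n\to\infty$ as $\mu_n\to0$, uniformly with respect to the
  other masses and to the choice of solution. By \eqref{eq:speed} we can
  fix each $\mu_n$ in advance so that $u_n^a\ge2^n\mu_n$. At time $0$
  the $n$-th collapsing ring is a circle in phase space of radius at
  least $u_n$. Its mass in a ball of radius $r$ is at most
  \[
  C\mu_n\min\{1,r/u_n\}\le C\mu_n(r/u_n)^a\le C2^{-n}r^a.
  \]
  Summing over $n$ gives $f_0\in\F_a$.

  (ii) Take $\omega$ uniform on $S^{d-1}$, and a single sphere of mass
  $1$ and radius $r(t)$. It exerts on itself the radial force
  $\frac12\E[\,|e-\omega|\,k(r|e-\omega|)]$. This is comparable to
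  $r^{1-a}$, because $(rk)'\ge cr^{1-a}$. The proof of Lemma
  \ref{lem:rings} gives a solution with $r=\dot r=0$ at time $T_1/2$ and
  $r>0$ at all other times. Its initial condition belongs to $\F_{d-1}$.
  A second solution stays equal to $\delta_{(0,0)}$ after $T_1/2$.
\end{proof}

\subsection{The critical integrability}

When $a=1$, the atoms above are solutions because of the convention
$K(0)=0$. In the next example the force is continuous and both solutions
are functions.

\begin{thm}[Non-uniqueness below $p_a$]
  \label{thm:cascade}
  Let $0<a\le1$, $1<p<p_a$ and $\alpha,\beta\ge0$. There are a radial
  potential $U\in C^1(\R^d)$ satisfying Hypothesis \ref{hyp:U}, a
  density $f_0\in\Pc\cap L^p$, a time $T>0$, and two solutions in
  $L^\infty(0,T;L^p)$ which start from $f_0$ and differ at every
  $t\in(0,T]$.
\end{thm}

\begin{proof}
  We build a chain of groups, each of which can set the next heavier one
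  in motion.

  \emph{Step 1: the potential and the data.} As $2d(1-1/p)<a$, we can
  choose $\kappa\in(0,a/2)$ such that, with $\nu=\kappa^2/2$,
  \begin{equation}
    \label{eq:kappa}
    (1+\kappa)\,2d\,(1-1/p)<a-\nu.
  \end{equation}
  Put $\gamma=1-a+\kappa\in(0,1)$. For $n\ge n_0$, with $n_0$ large,
  define
  \[
  \ell_n=10^{-n},\qquad w_n=\ell_n^{1+\kappa},\qquad m_n=\ell_n^{a-\nu},
  \qquad q_n=m_n\ell_n^\gamma=w_n\ell_n^{-\nu}.
  \]
  Then $w_n/q_n\to0$ and $q_n/\ell_n\to0$. Also $w_{n+1}\ge w_n/100$,
  $q_{n+1}\ge q_n/100$ and $m_{n+1}\ge m_n/10$.

  Take smooth $\chi_n$ with values in $[0,1]$, supported in
  $[\ell_n+w_n,3\ell_n]$, equal to $1$ on $[\ell_n+2w_n,2\ell_n]$, and
  with $|\chi_n'|\le C/w_n$. Define the radial force
  \[
  K(x)=\sum_{n\ge n_0}\ell_n^\gamma\,\chi_n(|x|)\,\frac x{|x|}.
  \]
  We have $|K(x)|\le|x|^\gamma$ and $\ell_n^\gamma/w_n=\ell_n^{-a}$, so
  Hypothesis \ref{hyp:U} holds.

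  Let $\sigma_n=(-1)^ne_1$, $y_{n_0}=0$ and
  $y_{n+1}=y_n-\ell_n\sigma_n$. Group $n$ has mass $m_n$ and is
  uniformly distributed on $B((y_n,0),w_n/100)$. The remaining mass is
  spread uniformly on $B((10e_1,0),1)$. This defines $f_0$. The $L^p$
  norm of group $n$ is $Cm_nw_n^{-2d(1-1/p)}$, which is summable by
  \eqref{eq:kappa}.

  For $N>n_0$, move the mass of the groups $n>N$ to the distant ball.
  Call the result the \emph{quiet} datum. Translating its group $N$ by
  $q_N\sigma_N$ in space gives the \emph{perturbed} datum. Both are
  bounded densities, so Theorem \ref{thm:existence}(iii) applies to
  them. Both converge to $f_0$ and are bounded in $L^p$ as $N\to\infty$.
  Fix $T\le1$ with $e^{(\alpha+\beta)T}\le2$. On $[0,T]$ the distant
  mass stays in $\{x_1\ge5\}$, and it will play no role.

  \emph{Step 2: bounds for both data.} Consider a time interval on which
  each group $n$ stays within $\ell_n/100$ of $y_n$. Distances between
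  groups $n$ and $n'\ge n+2$ lie in $[0.88\ell_n,0.93\ell_n]$, where $K$
  vanishes. Groups $n$ and $n+1$ interact only through $\chi_n$. So the
  interaction force on a member of group $n$ is at most
  $q_{n-1}+2q_n\le102q_n$. Since $\dot V$ equals this force plus
  $(\alpha-\beta|V|^2)V$, we get
  \[
  |V|+|X-y_n|\le C_0q_n,
  \]
  with $C_0$ an absolute constant. For large $n_0$ this is smaller than
  $\ell_n/200$, so by continuity the bound holds on all of $[0,T]$. In
  particular, the force of group $n$ on its own members is at most
  $m_n(2C_0q_n)^\gamma\le\eta q_n$, where $\eta\to0$ as $n_0\to\infty$.

  \emph{Step 3: the quiet solution.} As long as each group $n$ stays
  within $w_n/4$ of $y_n$, different groups do not interact. The force
  within group $n$ is at most
  \[
  m_nw_n^\gamma=w_n\,\ell_n^{\kappa(1-a)+\kappa^2/2}.
  \]
  For large $n_0$ this gives $|X-y_n|\le w_n/10$. By continuity, this
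  bound holds on $[0,T]$.

  \emph{Step 4: the perturbed solution.} For a member of group $n$ put
  $u=(X-y_n)\cdot\sigma_n$. Note that $y_n-y_{n+1}=\ell_n\sigma_n$ and
  $y_n-y_{n-1}=\ell_{n-1}\sigma_n$. Hence each force from a neighbouring
  group has a component along $\sigma_n$ of at least half its size. Let
  $\Gamma\ge0$ be the total of these components. Integrating the
  equation for $u$, with integrating factors in $[1/2,2]$, we obtain
  \begin{equation}
    \label{eq:u}
    u(t)\ge-\frac{w_n}4-\eta q_nt^2+\frac12\int_0^t(t-t')\Gamma(t')\,dt'.
  \end{equation}
  For $n=N$ we may add $q_N$ to the right side. Define
  \[
  \theta=1-10^{-\nu/2},\qquad c_*=\theta^2/160,\qquad
  t_n=(500/c_*)^{1/2}\,\ell_n^{\nu/2},
  \]
  so that $c_*q_nt_n^2=500w_n$. Take $n_0$ so large that
  $\eta\le c_*/200$ and $t_{n_0}<T$. We claim that, for $n_0\le n\le N$,
  \begin{equation}
    \label{eq:Pn}
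    u(t)\ge c_*q_nt^2\qquad\text{on group $n$, for } t\in[t_n,T].
  \end{equation}
  For $n=N$ this holds because $u\ge q_N/2$. Assume it for $n+1$. Take
  $X$ in group $n$, $X'$ in group $n+1$, and $t\ge t_{n+1}$. By
  \eqref{eq:u} and the induction hypothesis,
  \[
  |X-X'|\ge\ell_n+u+u'\ge\ell_n-\frac{w_n}4+\frac{c_*}2q_{n+1}t^2
  \ge\ell_n+2w_n.
  \]
  So $\chi_n(|X-X'|)=1$, and $\Gamma\ge m_{n+1}\ell_n^\gamma/2\ge q_n/20$
  on group $n$ for $t\ge t_{n+1}$. For $t\ge t_n$ we have
  $t-t_{n+1}\ge\theta t$, and \eqref{eq:u} yields
  \[
  u(t)\ge-\frac{w_n}4-\eta q_nt^2+2c_*q_nt^2\ge c_*q_nt^2.
  \]
  This proves \eqref{eq:Pn}.

  \emph{Step 5: the limit.} Both families of solutions are uniformly
  Lipschitz in time for $W_1$ and bounded in $L^\infty(0,T;L^p)$. Since
  $K$ is continuous, along a subsequence they converge to two solutions
  with initial condition $f_0$. Given $t\in(0,T]$, choose $n$ with
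  $t_n\le t$. By \eqref{eq:Pn}, the perturbed limit gives mass at least
  $m_n$ to the closed set $\{500w_n\le|x-y_n|\le\ell_n/100\}$ at time
  $t$. By Step 3, the quiet limit gives it no mass.
\end{proof}

\section{Consequences of stability}
\label{sec:conseq}

\subsection{The mean-field limit}

Since $K(0)=0$, the empirical measure
$f^N_t=\frac1N\sum_i\delta_{(x_i(t),v_i(t))}$ of any absolutely
continuous solution of \eqref{eq:particles} solves \eqref{eq:swarming}.
Theorem \ref{thm:stability} therefore gives the following.

\begin{cor}[Convergence of particle systems]
  \label{cor:mf}
  Let $f$ be a solution on $[0,T]$ given by Theorem \ref{thm:existence}.
  Every solution of \eqref{eq:particles} on $[0,T]$ with initial
  configuration in $B_{R_0}$ satisfies
  \[
  \sup_{t\le T}W_1(f^N_t,f_t)\le C\,W_1(f^N_0,f_0)^\vartheta,
  \]
  with $C$ and $\vartheta$ independent of $N$. In particular,
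  $f^N_t\to f_t$ whenever $f^N_0\to f_0$ weakly.
\end{cor}

\begin{rem}[Collisions]
  For $a<1$, system \eqref{eq:particles} always has solutions, by
  Peano's theorem. For $a=1$ it always has solutions in the sense of
  Filippov \cite{Fil}, in which the force between two coinciding
  particles may be any vector of length at most $\sup_{B_1}|K|$.
  Corollary \ref{cor:mf} covers these too. Indeed, when $a=1$ and $y=0$,
  inequality \eqref{eq:K} remains true with $K(y)$ replaced by such a
  vector, so the proof of point 3 in Lemma \ref{lem:step} is unchanged.
\end{rem}

\subsection{Single-velocity data}

\begin{cor}[Hydrodynamic initial conditions]
  Let $\rho_0$ be a compactly supported probability measure on $\R^d$
  with $\rho_0(B(x,r))\le Mr^s$ for all $x,r$ and some $s>a$. Let $u_0$
  be any bounded Borel vector field. Then \eqref{eq:swarming} has a
  unique local solution starting from $f_0=\rho_0\,\delta(v-u_0(x))$. It
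  is stable in the sense of Theorem \ref{thm:stability}, and it is the
  limit of the particle systems in the sense of Corollary \ref{cor:mf}.
\end{cor}

\begin{proof}
  We have $f_0(B((x,v),r))\le\rho_0(B(x,r))$, so $f_0\in\F_s$.
\end{proof}

The existence time depends on $u_0$ only through $\sup|u_0|$.
Trajectories may cross before that time, so no smooth solution of the
hydrodynamic equations is needed.

\end{document}
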